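\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
{\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}}

\newenvironment{proofof}[1]{\noindent{\sc Proof of #1.}\/}{\hfill\qedsymbol}
\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Convergence of Decentralized T\^{a}tonnement\\ in General Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether a decentralized price-adjustment process can find a market
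equilibrium is a basic question of general equilibrium theory.
T\^{a}tonnement, in which each price reacts to the excess demand for its
own good, is decentralized, but it can fail to converge. The classical
processes that converge in general need an auctioneer who sees the
Jacobian of the entire market. This paper analyzes a t\^{a}tonnement with
memory: each of the $m$ sellers fits a linear recurrence to her own last
$2m$ observations and uses it to set her price. We prove that with small
enough steps, from almost every starting point, this process reaches an
approximate equilibrium with high probability in every exchange market
whose excess demand is analytic and satisfies the usual boundary
condition. If the market is regular, the prices converge to an exact
equilibrium. In Fisher markets with nested CES-Leontief utilities of
elasticity at most $\sigma$, a deterministic version reaches a
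$\delta$-approximate equilibrium in $O(\sigma m^{3/2}\log(\sigma/\delta))$
rounds, regardless of the number of buyers, their budgets, and their
coefficients.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

\paragraph{Motivation.}
A market equilibrium is a convincing prediction only if some reasonable
process leads to it. Walras~\cite{Wal74} suggested {\em t\^{a}tonnement}:
raise the price of a good in short supply, and lower the price of a good
in surplus. The attraction of this process is that it is
{\em decentralized}. A seller needs to watch only the market for her own
good. Its weakness, discovered by Scarf~\cite{Sca60}, is that it may cycle
forever. Smale~\cite{Sma76} found a process that converges in almost every
market, but in his process each price depends on the excess demand for all
goods and on all of its partial derivatives. Saari and Simon~\cite{SS78}
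then showed that a universal process that reacts to the current excess
demand and its Jacobian needs essentially all of these derivatives.

These results are commonly read as a conflict between decentralization and
generality, and much of the later work has looked for special markets in
which t\^{a}tonnement succeeds. The conflict also matters in artificial
markets for computing resources, where the manager of a resource sees her
own load and little else. However, a seller does have one more source of
information, namely her own past. We ask whether it suffices.

\paragraph{Our results.}
We consider the following process for a market with $m$ goods. Time is
divided into epochs of $2m$ rounds. In an epoch, each seller makes small
trial changes to her price. The first is proportional to her excess demand,
and each later one responds to the change in her excess demand that she has
just seen. This gives seller $j$ a series
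$y_j^0,\dots,y_j^{2m-1}$. She fits to it, by least squares, a recurrence
$$
q_0y_j^k+q_1y_j^{k+1}+\cdots+q_my_j^{k+m}\approx 0,
$$
and then moves her price in proportion to
\begin{equation}\label{eq: forecast}
f_j=q_1y_j^0+q_2y_j^1+\cdots+q_my_j^{m-1}.
\end{equation}
All sellers use the same rule, and none of them sees the price of another
good or the demand for it.

Our main result (Theorem~\ref{thm: main}) is that this process reaches an
approximate equilibrium in every smooth exchange market that satisfies a
connectivity condition. The condition holds automatically if the excess
demand is analytic and satisfies the usual boundary condition. Nothing is
assumed about substitutability, income effects, or uniqueness of
equilibrium. If the market is also regular, the prices converge to an exact
equilibrium (Corollary~\ref{cor: exact}). Moreover, the last stage of the
process makes {\em every} regular equilibrium locally attracting, in every
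market (Theorem~\ref{thm: local}).

No process can be fast in all markets~\cite{PY10}. We show that ours can
be made fast in Fisher markets with nested CES-Leontief utilities. There a
deterministic version needs $O(\sigma m^{3/2}\log(\sigma/\delta))$ rounds to
reach a $\delta$-approximate equilibrium, where $\sigma\ge 1$ bounds the
elasticities of substitution (Theorem~\ref{thm: Fisher}). Finally, we show
that memory alone is not enough. Every fixed smooth rule that is shared by
the sellers, with any finite memory, fails to be linearly stable at a
regular equilibrium of some three-good market
(Theorem~\ref{thm: smooth}).

\paragraph{Markets.}
In an {\em exchange market}, agents sell their endowments at the posted
prices and spend the proceeds on their most preferred baskets. Apart from
continuity, homogeneity, and Walras' law, the resulting excess demand is
essentially arbitrary~\cite{Deb74}. In a {\em Fisher market}, each agent has
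a fixed budget instead of an endowment. A {\em CES} utility has the form
$(\sum_j (c_jv_j)^\rho)^{1/\rho}$, where $v_j$ is the quantity of good $j$
and $\rho<1$. Its elasticity of substitution is $1/(1-\rho)$. The limits
$\rho\to 0$ and $\rho\to-\infty$ are the Cobb-Douglas and Leontief
utilities. In a {\em nested CES-Leontief} utility, the $v_j$ are instead
quantities of {\em objects}, each of which is a bundle of goods in fixed
proportions. CES exchange markets are already rich enough to make the
computation of an equilibrium PPAD-hard~\cite{CPY17}.

\paragraph{T\^{a}tonnement.}
Arrow et al.~\cite{ABH59} proved convergence in continuous time for gross
substitutes. In Fisher markets, rates of convergence in discrete time were
obtained by Cole and Fleischer~\cite{CF08} for substitutes and by Cheung et
al.~\cite{CCD13} for complementary CES and Leontief utilities.
Avigdor-Elgrabli et al.~\cite{ARY14}, whose paper is our starting point,
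treated nested CES-Leontief utilities. Their bound is proportional to
$1/\delta^3$, with constants that depend on the budgets and the utility
coefficients. Later work covers homothetic utilities of bounded
elasticity~\cite{GZG23}, linear utilities~\cite{NGK24}, and
acceleration~\cite{CJS25}. For exchange markets, Goktas et
al.~\cite{GCGG25} analyze an extragradient version of t\^{a}tonnement. It
converges under the weak axiom of revealed preference, in Scarf's example,
and under a continuity hypothesis on the trajectory. Two recent
preprints~\cite{WL26,Bourse26} revisit stability under other accounts of
how prices are formed.

The processes of Smale~\cite{Sma76}, van der Laan and Talman~\cite{LT87},
and Kamiya~\cite{Kam90} apply to general markets. They follow a path whose
direction is computed from the Jacobian. Zhang et al.~\cite{ZHJY25} give
interior-point price updates for Fisher markets, in which a Hessian is
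approximated from the responses of the individual buyers. To our knowledge,
no earlier explicit rule attains either the generality of
Theorem~\ref{thm: main} or the bound of Theorem~\ref{thm: Fisher} while each
seller sees only her own market.

\paragraph{Discussion and comparison.}
The idea of the proof is that a seller does not need the Jacobian. She needs
only one coordinate of a Newton step and, to pass the turning points of the
path, the determinant. By the Cayley-Hamilton theorem, both can be read off
a recurrence that her own observations satisfy. That one coordinate of a
linear iteration reveals such a recurrence is an old observation. It
underlies sequence extrapolation~\cite{Sha55,CJ76}, Wiedemann's linear
solver~\cite{Wie86}, and finite-time consensus~\cite{SH07}. The path that
we follow in exchange markets is the homotopy of Chow et al.~\cite{CMY78}.
In Fisher markets it is the central path~\cite{NN94}, as in~\cite{ZHJY25}.

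Two difficulties remain in turning these ideas into a price-adjustment
process. A seller's data may determine the recurrence poorly or not at all.
We show that a regularized fit gives the right Newton step even then. The
determinant, on the other hand, really can be invisible to a seller. We
expose it by letting each seller add private zero-mean noise to her rule.
Generic local feedback is known to make a connected system observable from
one node~\cite{CM76}. Since the determinant is affine in each diagonal
entry, the noise introduces no bias.

There are parallel questions in game theory. Uncoupled dynamics without
memory cannot always find a Nash equilibrium~\cite{HM03}, and neither can
higher-order gradient dynamics~\cite{TS23}; Theorem~\ref{thm: smooth} is in
the spirit of the latter result. Random search can~\cite{FY06,GL07}. One
could also imagine sellers who encode messages in their prices in order to
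simulate an auctioneer. Our process involves neither a search over price
vectors nor identities and messages.

We note the limits of our results. The rounds are synchronous, the sellers
know $m$, and demand is observed exactly. The trial changes are very small;
in Theorem~\ref{thm: Fisher} their relative size is
$2^{-\Theta(m\log(\sigma/\delta))}$. As in ordinary t\^{a}tonnement, the
rule is not derived from the sellers' incentives. In
Theorem~\ref{thm: main} the step sizes must be small enough for the market
at hand, so there is no conflict with Saari's theorem~\cite{Saa85} that no
single smooth iteration with finite memory works in all markets.

\section{Exchange Markets and Fisher Markets}\label{sec: markets}

There are $m\ge 2$ divisible goods. Each has a supply of $1$ and a
{\em seller} who sets its price $p_j>0$. We write $x_j=\ln p_j$. We use
$\langle u\mid v\rangle$ for the inner product, $\|\cdot\|$ for the
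Euclidean norm and its operator norm, $\one$ for the all-ones vector, and
$\Pi$ for the orthogonal projection onto $\one^\perp$. The adjugate of a
matrix $A$ is $\adj(A)$, so $A\adj(A)=\det(A)I$.

We identify an {\em exchange market} with its excess demand
$z:\RR^m\to\RR^m$, viewed as a function of $x$. We assume that $z$ is twice
continuously differentiable, and that
\begin{equation}\label{eq: axioms}
z(x+c\one)=z(x)\ \hbox{ for all } c\in\RR,\qquad
\langle p\mid z(x)\rangle=0,\qquad z_j(x)\ge -1 .
\end{equation}
The second condition is Walras' law. Let $J(x)$ be the Jacobian of $z$. The
first condition gives $J(x)\one=0$.

An {\em equilibrium} is a point $x^*$ with $z(x^*)=0$. It is {\em regular}
if $J(x^*)$ has rank $m-1$. A market is regular if all its equilibria are,
which is the generic case~\cite{Deb70}. A market satisfies the
{\em boundary condition} if $\max_j z_j(x)\to\infty$ as $\|\Pi x\|\to\infty$.
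This is the standard consequence of strongly monotone preferences.

A {\em Fisher market} has $n$ buyers with budgets $b_i>0$, where
$\sum_i b_i=1$. Here we write the excess demand as a function of $p$. Budgets
are exhausted, so $\sum_j p_j(1+z_j(p))=1$.

The following definition applies to both kinds of markets. It is the notion
used in~\cite{ARY14}, stated so as not to depend on the scale of the prices.
The agents always receive their optimal baskets.

\begin{definition}\label{def: approx}
A price vector $p$ is a {\em $\delta$-approximate equilibrium} iff every
good $j$ satisfies the following conditions.
\begin{itemize}
\item[P1.] $z_j\le\delta$.
\item[P2.] If $z_j<-\delta$, then $p_j\le\delta\|p\|_1$.
\end{itemize}
\end{definition}

Recall that a square matrix is {\em irreducible} if the directed graph of
its non-zero off-diagonal entries is strongly connected.

\begin{definition}\label{def: connected}
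An exchange market is {\em connected} iff $J(x)$ is irreducible for almost
every $x$.
\end{definition}

\begin{claim}\label{cl: analytic}
If $z$ is real-analytic and satisfies the boundary condition, then the
market is connected.
\end{claim}

\begin{proof}
Each entry of $J$ either vanishes identically or is non-zero almost
everywhere. So if the market is not connected, there is a non-empty proper
subset $U$ of the goods such that $J_{jk}\equiv 0$ for all $j\in U$ and
$k\notin U$. The excess demand for the goods in $U$ then depends only on
their own prices, and by homogeneity only on the ratios of these prices.
Put $p_j=t$ for $j\in U$ and $p_k=1$ for $k\notin U$, and let $t\to 0$. For
$j\in U$, $z_j$ stays constant. For $k\notin U$, \eqref{eq: axioms} gives
$z_k\le\|p\|_1\le m$. This contradicts the boundary condition.
\end{proof}

The claim covers, for instance, all CES markets with positive coefficients
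and endowments, whatever the exponents of the agents. Scarf's Leontief
example does not satisfy the boundary condition, but it is connected, since
the off-diagonal entries of its Jacobian never vanish.

\section{The T\^{a}tonnement Process}\label{sec: process}

In each round, all sellers post prices and seller $j$ observes $z_j$. The
price that she posts depends only on her earlier prices and observations,
her private random choices, and parameters that are fixed in advance.

We first describe a generic epoch. Seller $j$ has a base price, and a number
$y_j$ specifies a deviation from it. When the sellers post the deviations
$y\in\RR^m$, she computes a {\em signal} $g_j(y)$ from her own deviation and
her own excess demand. Let $\eta>0$ be the {\em amplitude} of the epoch. In
the first round, the sellers post the deviation $0$. Seller $j$ records
$g_j(0)$ and an initial value $y_j^0=w_j$. Then, for $k=0,1,\dots,2m-2$, she
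posts the deviation $\eta y_j^k$ and records
\begin{equation}\label{eq: probe}
y_j^{k+1}=\frac{g_j(\eta y^k)-g_j(0)}{\eta}.
\end{equation}
If $C$ is the Jacobian of $g$ at $0$, then $y^k$ is close to $C^kw$. At the
end of the epoch, she finds the vector $q=(q_0,\dots,q_m)$ that minimizes
\begin{equation}\label{eq: fit}
\sum_{k=0}^{m-1}\left(\sum_{l=0}^m q_l\,y_j^{k+l}\right)^2+\eta\|q\|^2 ,
\end{equation}
subject to one of two normalizations. The {\em forward fit} has $q_m=1$,
and the {\em backward fit} has $q_0=1$. Either way the minimizer is unique.
It defines her {\em forecast} $f_j$ by Equation~\eqref{eq: forecast}.
Different sellers may obtain different vectors $q$.

The forward fit recovers a determinant, provided that the data are
non-degenerate.

\begin{lemma}\label{lm: forward}
Suppose that the matrix $H_j=\left((C^{k+l}w)_j\right)_{0\le k,l<m}$ is
non-singular. If $\eta\to 0$ and $y_j^k\to(C^kw)_j$ for all $k<2m$, then the
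forward fit of seller $j$ satisfies
$$
q_0\to\det(-C),\qquad f_j\to\left(\adj(-C)\,w\right)_j .
$$
\end{lemma}

\begin{proof}
Let $\chi(\lambda)=\det(\lambda I-C)=\sum_l\chi_l\lambda^l$. By the
Cayley-Hamilton theorem, $\sum_l\chi_l(C^{k+l}w)_j=0$ for all $k$. In the
limit, the normal equations of~\eqref{eq: fit} have the non-singular matrix
$H_j^TH_j$, and they are solved by $(\chi_0,\dots,\chi_{m-1})$. Hence
$q\to\chi$. Finally, $\chi_0=\det(-C)$, and
$\sum_{l\ge1}\chi_lC^{l-1}=\adj(-C)$. The last identity follows from
$\chi(C)=0$ if $C$ is invertible, and by continuity otherwise.
\end{proof}

The backward fit recovers a Newton step, with no assumption on $H_j$. The
proof of the next lemma is in the appendix.

\begin{lemma}\label{lm: backward}
Let $\kappa\ge 2$ and $R=(2\kappa)^{2m}$. Suppose that $\|C\|$, $\|C^{-1}\|$
and $\|w\|$ are at most $\kappa$, and that
$$
\|g(y)-g(0)-Cy\|\le\kappa\|y\|^2\qquad\hbox{whenever }\|y\|\le 1/\kappa .
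$$
If $\eta\le R^{-8}$, then $\|y^k\|\le R$ for all $k<2m$, and the backward
fit of every seller $j$ satisfies
$$
\left|f_j+(C^{-1}w)_j\right|\le 3R\sqrt{\eta}.
$$
\end{lemma}

We now define the process for exchange markets. It has three parameters
$\gamma,h,\eta\in(0,1)$. Seller $j$ holds a log-price $x_j$, initially
$x_j^0$, and a number $\theta_j$, initially $1-h$.

As long as $\theta_j\ge\gamma$, she performs {\em tracking epochs} of
amplitude $\eta$. She draws $\xi_j$ and $\zeta_j$ independently and
uniformly from $[-1,1]$, and puts $\tilde x_j=x_j+h\xi_j$. The deviation
$y_j$ means posting the log-price $\tilde x_j+y_j$. She uses
$$
w_j=z_j(\tilde x),\qquad
g_j(y)=(1-\theta_j)\,z_j(\tilde x+y)+(\zeta_j-\theta_j)\,y_j ,
$$
computes the forward fit, and updates
\begin{equation}\label{eq: tracking}
x_j\leftarrow x_j+hf_j,\qquad \theta_j\leftarrow(1-hq_0)\,\theta_j .
\end{equation}

Once $\theta_j<\gamma$, she performs {\em settling epochs}, numbered
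$t=0,1,2,\dots$. Settling epoch $t$ has amplitude $4^{-t}\eta$. The deviation
$y_j$ means posting the log-price $x_j+y_j$. She uses
$$
w_j=z_j(x),\qquad g_j(y)=\gamma y_j-z_j(x+y),
$$
computes the backward fit, and updates $x_j\leftarrow x_j-f_j$.

\section{Preliminary Results}\label{sec: preliminary}

We begin with the settling epochs. They are deterministic, and their
analysis does not require the market to be connected.

\begin{theorem}\label{thm: local}
Let $x^*$ be a regular equilibrium of an exchange market. There are
$\rho,\gamma_0>0$ such that for every $\gamma\le\gamma_0$ and all
sufficiently small $\eta$ the following holds. If the sellers start settling
together at any $x$ with $\|\Pi(x-x^*)\|\le\rho$, then the log-prices posted
in epoch $t$ are within $O(2^{-t})$ of a fixed equilibrium $x^*+c\one$.
\end{theorem}

\begin{proof}
Let $\bar J(x)$ be the restriction of $\Pi J(x)$ to $\one^\perp$.
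Differentiating Walras' law at $x^*$ shows that the range of $J(x^*)$ is
orthogonal to $p^*$, so it does not contain $\one$. By regularity, the
kernel of $J(x^*)$ is spanned by $\one$. Therefore $\bar J(x^*)$ is
invertible.

Put $u=\Pi(x-x^*)$, and recall that $z(x)$ and $J(x)$ depend only on $u$. If
$\rho$ and $\gamma_0$ are small, then $(\gamma I-\bar J(x))^{-1}$ is bounded
uniformly over $\|u\|\le\rho$ and $0\le\gamma\le\gamma_0$. For $\gamma>0$,
the matrix $C=\gamma I-J(x)$ is then invertible too, and $J(x)\one=0$
implies that $\Pi C^{-1}=(\gamma I-\bar J(x))^{-1}\Pi$. Since
$z(x)=J(x)u+O(\|u\|^2)$, we get
$$
u+\Pi C^{-1}z(x)=\gamma\,(\gamma I-\bar J(x))^{-1}u+O(\|u\|^2),
$$
with a constant that is independent of $\gamma$. Decrease $\rho$ and
$\gamma_0$ so that the right-hand side has norm at most $\|u\|/4$.

Now fix $\gamma$. By compactness, Lemma~\ref{lm: backward} applies with a
single $\kappa$ to all $x$ with $\|u\|\le\rho$. So in epoch $t$, the update
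of $x$ differs from $C^{-1}z(x)$ by at most $3R\sqrt{m\eta}\cdot 2^{-t}$.
For small $\eta$ this is at most $2^{-t}\rho/4$. By induction,
$\|u\|\le 2^{-t}\rho$ at the start of epoch $t$. Hence $z(x)=O(2^{-t})$, and
the update of $x$ is $O(2^{-t})$ as well. Thus $x$ converges at this rate to
a point with $u=0$. The trial deviations in epoch $t$ have norm at most
$4^{-t}\eta R$.
\end{proof}

Next we show that a random diagonal shift makes the data of every seller
non-degenerate, as required by Lemma~\ref{lm: forward}.

\begin{lemma}\label{lm: generic}
Let $B$ be an irreducible real $m\times m$ matrix, and let
$w\in\RR^m\setminus\{0\}$. For almost every $\zeta\in\RR^m$, the matrix
$C=B+\diag(\zeta)$ has a non-singular $H_j$ for every $j$.
\end{lemma}

\begin{proof}
We have $H_j=XY$, where $X$ has the rows $e_j^TC^k$ and $Y$ has the columns
$C^lw$, for $0\le k,l<m$. We show that $\det Y\ne0$ for almost every
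$\zeta$. The same argument for $B^T$ and $e_j$ then handles $X$. As $\det Y$
is a polynomial in $\zeta$, it suffices to show that its complex zeros form
a null set in $\CC^m$.

Suppose that $\det Y=0$. Then the vectors $C^lw$, $l\ge0$, span a proper
$C$-invariant subspace. Its annihilator contains a left eigenvector of $C$.
So there are $v\ne0$ and $\lambda$ with $v^TC=\lambda v^T$ and $v^Tw=0$. Let
$S$ be the support of $v$.

The vector $v$ lies in a hyperplane of $\CC^S$ that depends only on $S$, $B$
and $w$. Indeed, if $S$ contains all the indices, use the equation $v^Tw=0$.
Otherwise, irreducibility gives $i\notin S$ such that $B_{ki}\ne0$ for some
$k\in S$, and we use the equation $(v^TB)_i=0$. Scale one coordinate of $v$
to $1$. Then $v$ ranges over an affine space of dimension at most $|S|-2$.
For every $i\in S$,
$$
\zeta_i=\lambda-(v^TB)_i/v_i .
$$
So $(\zeta_i)_{i\in S}$ lies in the image of a holomorphic map of at most
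$|S|-1$ variables, which is a null set in $\CC^S$. There are finitely many
choices of $S$.
\end{proof}

\section{Exchange Markets}\label{sec: exchange}

Put $A(x,\theta)=\theta I-(1-\theta)J(x)$. We will show that the tracking
epochs follow the differential equation
\begin{equation}\label{eq: ode}
\dot x=\adj(A)\,z(x),\qquad \dot\theta=-\theta\det A,\qquad
(x,\theta)(0)=(x^0,1).
\end{equation}
At $\theta=1$ the first equation is ordinary t\^{a}tonnement, $\dot x=z(x)$.
As $\theta$ decreases it turns into a Newton flow. The determinant can
change sign, so $\theta$ need not be monotone. Let
$$
\Gamma=\left\{(x,\theta):\ 0<\theta\le1,\ \
\theta\,(x-x^0)=(1-\theta)\,z(x)\right\},\qquad
Q=\frac{\|p^0\|_1}{\min_jp^0_j},
$$
where $p^0_j=e^{x^0_j}$.

\begin{claim}\label{cl: curve}
For every $\theta_0>0$, the set $\Gamma\cap\{\theta\ge\theta_0\}$ is
compact. If $\delta\le1$, $(x,\theta)\in\Gamma$ and
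$\theta\le\delta^2/(8Q)$, then $x$ is a $\frac\delta2$-approximate
equilibrium.
\end{claim}

\begin{proof}
The only point of $\Gamma$ with $\theta=1$ is $(x^0,1)$. Consider any other
point, and put $\tau=(1-\theta)/\theta$. Then $p_j=p_j^0e^{\tau z_j}$. If
$z_j<0$, this gives
\begin{equation}\label{eq: surplus}
p_j|z_j|=p_j^0\,|z_j|\,e^{-\tau|z_j|}\le p_j^0/\tau .
\end{equation}
By Walras' law, $\sum_{j:\,z_j>0}p_jz_j\le\|p^0\|_1/\tau$. The goods in this
sum have $p_j\ge p_j^0$, so $z_j\le Q/\tau$ for every $j$. Together with
$z_j\ge-1$, we get $-\tau\le x_j-x_j^0\le Q$. This proves compactness.

If $\theta\le\delta^2/(8Q)$, then $Q/\tau\le\delta^2/4$, so
$z_j\le\delta/2$ for every $j$. Some good has $z_j\ge0$, and therefore
$\|p\|_1\ge\min_jp_j^0$. By~\eqref{eq: surplus}, every good in surplus has
$p_j|z_j|\le\frac{\delta^2}{4}\|p\|_1$. So $z_j<-\delta/2$ implies
$p_j\le\frac\delta2\|p\|_1$.
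\end{proof}

\begin{claim}\label{cl: ode}
For almost every $x^0$ and every $\theta_0\in(0,1)$, the solution
of~\eqref{eq: ode} reaches $\theta=\theta_0$ in finite time, and it stays in
$\Gamma$ until then.
\end{claim}

\begin{proof}
The vector field is continuously differentiable, so solutions are unique.
Put $G=\theta(x-x^0)-(1-\theta)z(x)$. Along the solution,
$$
\dot G=A\dot x+(x-x^0+z)\,\dot\theta
=\det A\cdot\left(z-\theta(x-x^0+z)\right)=-\det A\cdot G .
$$
As $G=0$ initially, $G=0$ throughout. The second equation
of~\eqref{eq: ode} keeps $\theta$ positive. The only zero of $G$ with
$\theta=1$ is $(x^0,1)$, and there $\dot\theta=-1$. So $\theta$ drops below
$1$ and never returns to $1$. In particular, the solution stays in $\Gamma$
and is not periodic.

The map $\Psi(x,\theta)=x-\frac{1-\theta}{\theta}z(x)$ from
$\RR^m\times(0,\infty)$ to $\RR^m$ is twice continuously differentiable. By
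Sard's theorem, almost every $x^0$ is a regular value of $\Psi$. Fix such an
$x^0$. Then $\Psi^{-1}(x^0)$ is a one-dimensional manifold that contains
$\Gamma$. On it, the matrix $\theta\cdot D\Psi=[\,A\ \ z/\theta\,]$ has rank
$m$. By Cramer's rule, its maximal minors are, up to sign, $\det A$ and the
coordinates of $\adj(A)z/\theta$. So the vector field does not vanish on the
manifold. The computation of $\dot G$ shows that it is tangent to it.

Suppose that $\theta$ stays above $\theta_0$. By Claim~\ref{cl: curve}, the
solution exists for all time and has a limit point in $\Gamma$. Near this
point the manifold is a single arc, which the flow traverses in bounded
time. The solution enters this arc at arbitrarily late times, so it is
periodic. This is a contradiction.
\end{proof}

We are now ready to prove our main result.

\begin{theorem}\label{thm: main}
Consider a connected exchange market; in particular, any analytic market
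that satisfies the boundary condition. For almost every $x^0$ the following
holds. Let $\delta,\veps\in(0,1)$ and $\gamma\le\delta^2/(16Q)$. For every
sufficiently small $h$, and then every sufficiently small $\eta$, with
probability at least $1-\veps$ all the sellers finish tracking in the same
epoch, and their prices at that time are a $\delta$-approximate
equilibrium.
\end{theorem}

\begin{proof}
Take $x^0$ as in Claim~\ref{cl: ode}. Let $Z(s)$ denote the solution
of~\eqref{eq: ode}, and let $S$ be the first time at which
$\theta=\gamma/2$. For $\zeta\in[-1,1]^m$ define
$$
F(x,\theta,\zeta)=\Big(\adj\big(A-\diag(\zeta)\big)\,z(x),\ \
-\theta\det\big(A-\diag(\zeta)\big)\Big),\qquad A=A(x,\theta).
$$
The field in~\eqref{eq: ode} is $F(x,\theta,0)$. We compare the tracking
epochs with an {\em ideal process} $Z_t=(x_t,\theta_t)$ that has a single
scalar $\theta$ and uses the same random draws $\xi_t,\zeta_t\in[-1,1]^m$:
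$$
Z_0=(x^0,1-h),\qquad Z_{t+1}=Z_t+h\,F(x_t+h\xi_t,\theta_t,\zeta_t).
$$
Let $T=\lfloor S/h\rfloor$.

\medskip\noindent{\em The ideal process follows the differential equation.}
Every minor of $A-\diag(\zeta)$ is affine in each $\zeta_j$ separately. The
$\zeta_j$ are independent and have mean zero. Therefore
$$
\E_\zeta\,F(x,\theta,\zeta)=F(x,\theta,0).
$$
Let $L$ bound both $\|F\|$ and the Lipschitz constant of $F(\cdot,\cdot,0)$
on a compact convex set that contains the $2$-neighborhood of $Z([0,S])$.
Stop the ideal process if it leaves the $1$-neighborhood of $Z([0,S])$, and
assume that $h\sqrt m\le1$. Then
$$
Z_t=Z_0+h\sum_{i<t}F(x_i+h\xi_i,\theta_i,0)+N_t ,
$$
where $N_t$ is a martingale whose increments have norm at most $2Lh$. By
Doob's inequality,
$$
\Pr\left[\max_{t\le T}\|N_t\|>h^{1/3}\right]\le\frac{4L^2h^2T}{h^{2/3}}
=O(h^{1/3}).
$$
Removing the shifts $h\xi_i$ changes the sum by $O(h)$. So outside this
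event, the discrete Gr\"onwall inequality gives
\begin{equation}\label{eq: close}
\|Z_t-Z(th)\|=O(h^{1/3})\qquad\hbox{for all } t\le T,
\end{equation}
where the constant depends only on $L$, $S$ and $m$. For small $h$, the
process is therefore not stopped, and~\eqref{eq: close} holds with
probability at least $1-\veps/2$.

Assume~\eqref{eq: close}. For small $h$ we have $\theta_T<\gamma$. Let
$t^*\le T$ be the first index with $\theta_{t^*}<\gamma$. The point
$Z(t^*h)$ lies in $\Gamma$ and has $\theta\le2\gamma$. By
Claim~\ref{cl: curve}, its prices are a $\frac\delta2$-approximate
equilibrium. The functions $z$ and $p/\|p\|_1$ are uniformly continuous on
compact sets of log-prices. So for small $h$, every point that is close
enough to $x_{t^*}$ is a $\delta$-approximate equilibrium. Fix such an $h$.

\medskip\noindent{\em The ideal process is almost surely non-degenerate.}
We have $\theta_0\notin\{1,\gamma\}$ for small $h$. Given the past and
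$\xi_t$, the value $\theta_{t+1}$ is either identically $0$ or a
non-constant polynomial in $\zeta_t$. So almost surely
$\theta_t\notin\{1,\gamma\}$ for all $t$.

Given the past, $\tilde x=x_t+h\xi_t$ has a density. As the market is
connected, $J(\tilde x)$ is almost surely irreducible. Also
$z(\tilde x)\ne0$ almost surely, because the zeros of $z$ at which $J\ne0$
lie in countably many hypersurfaces. Since $\theta_t\ne1$, the matrix
$-A(\tilde x,\theta_t)$ is irreducible. By Lemma~\ref{lm: generic}, almost
surely all the matrices $H_j$ for
\begin{equation}\label{eq: ideal C}
C=-A(\tilde x,\theta_t)+\diag(\zeta_t),\qquad w=z(\tilde x)
\end{equation}
are non-singular.

\medskip\noindent{\em The sellers follow the ideal process.}
Fix an outcome of the draws for which~\eqref{eq: close} and the
non-degeneracy conditions hold. We show by induction on $t\le t^*$ that as
$\eta\to0$, the state $(x_j,\theta_j)$ of each seller $j$ after $t$ epochs
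tends to $((x_t)_j,\theta_t)$. This is trivial for $t=0$.

Assume it for some $t<t^*$. Since $\theta_t>\gamma$, all the sellers are
still tracking when $\eta$ is small. The Jacobian of their signal $g$ at $0$
tends to the matrix $C$ of~\eqref{eq: ideal C}, and their initial values
tend to $w$. As $z$ is continuously differentiable, \eqref{eq: probe} gives
$y^k\to C^kw$ for each $k$. By Lemma~\ref{lm: forward}, every seller has
$q_0\to\det(-C)$ and $f_j\to(\adj(-C)w)_j$. So the
update~\eqref{eq: tracking} tends to the ideal update, which completes the
induction.

Since $\theta_{t^*}<\gamma$, for all small enough $\eta$ all the sellers
finish tracking after exactly $t^*$ epochs, at a $\delta$-approximate
equilibrium. This holds for a set of outcomes of probability at least
$1-\veps/2$. By Fatou's lemma, the probability of success is at least
$1-\veps$ for every sufficiently small $\eta$.
\end{proof}

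\begin{corollary}\label{cor: exact}
Consider a connected regular exchange market that satisfies the boundary
condition. For almost every $x^0$ and every $\veps>0$, if $\gamma$, $h$ and
$\eta$ are chosen sufficiently small, in this order, then with probability
at least $1-\veps$ the sequence of posted prices converges geometrically to
an equilibrium.
\end{corollary}

\begin{proof}
Consider log-prices modulo $\one$. By the boundary condition, the sets
$\{x:\max_jz_j(x)\le\delta\}$ are compact. By Walras' law, their
intersection over $\delta>0$ is the set of equilibria. Cover this set by the
interiors of finitely many of the neighborhoods given by
Theorem~\ref{thm: local}. For small $\delta$, these neighborhoods contain
every $\delta$-approximate equilibrium. Now apply Theorem~\ref{thm: main}
and then Theorem~\ref{thm: local}.
\end{proof}

\section{Nested CES-Leontief Utilities}\label{sec: nested}

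We turn to Fisher markets. Buyer $i$ has a finite set ${\cal O}_i$ of
objects. One unit of object $o$ is a non-zero bundle $a^o\in\RR_+^m$, which
costs $\ell_o(p)=\langle a^o\mid p\rangle$. Her utility is a CES function of
the quantities of the objects, with elasticity of substitution
$\sigma_i\in[0,\sigma]$, where $\sigma\ge1$. Up to a constant factor, the
cost of one unit of utility is
$$
e_i(p)=\left(\sum_{o\in{\cal O}_i}c_{io}\,
\ell_o(p)^{1-\sigma_i}\right)^{1/(1-\sigma_i)}
$$
for positive weights $c_{io}$ that sum to $1$. If $\sigma_i=1$, it is the
weighted geometric mean of the $\ell_o(p)$. By Shephard's lemma, her demand
is $b_i\nabla\ln e_i(p)$. So, as in~\cite{CCD13,ARY14}, the function
$$
\phi(p)=\sum_{j=1}^mp_j-\sum_{i=1}^nb_i\ln e_i(p)
$$
satisfies $\nabla\phi(p)=-z(p)$.

Here no randomness is needed, and the sellers use only the backward fit.
Each seller aims to leave unsold goods of value $\mu$, and $\mu$ decreases
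on a fixed schedule. For $\delta\in(0,\frac12]$, put
$$
\alpha=\frac{1}{100\sigma\sqrt m},\qquad
\Lambda=1+\frac{2\sigma}{\delta^2},\qquad
\kappa=10\sigma\Lambda^{3/2},\qquad R=(2\kappa)^{2m},\qquad\eta=R^{-8}.
$$
Initially, $\mu$ and all the prices equal $50\sigma$. Each epoch starts with
the update $\mu\leftarrow\max\{\mu/(1+\alpha),\delta^2/2\}$ and has
amplitude $\eta$. The deviation $y_j$ means posting the price $p_j(1+y_j)$.
We write $p[y]$ for the resulting price vector. Seller $j$ uses
$$
w_j=1+\frac{p_jz_j(p)}{\mu},\qquad
g_j(y)=-\frac{p_jz_j(p[y])}{\mu}-\frac{1}{1+y_j},
$$
computes the backward fit, and updates $p_j\leftarrow p_j(1-f_j)$.

For a direction $d\in\RR^m$, let $d/p$ be the vector with coordinates
$d_j/p_j$. Primes denote derivatives along $d$.

\begin{claim}\label{cl: derivatives}
For all $p$ and $d$, we have $0\le\phi''\le\sigma\|d/p\|_\infty^2$ and
$|\phi'''|\le10\sigma\|d/p\|_\infty\,\phi''$.
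\end{claim}

\begin{proof}
As $\sum_ib_i=1$, it suffices to prove the bounds for $\psi=-\ln e_i$. Put
$\nu=\|d/p\|_\infty$ and $Y_o=\ell_o(d)/\ell_o(p)$. Then $|Y_o|\le\nu$. Let
$s_o$ be the probability distribution proportional to
$c_{io}\ell_o(p)^{1-\sigma_i}$. Let $\bar Y$, $V$ and $W$ be the mean, the
variance, and the third central moment of $Y$ under $s$. We have
$$
\psi'=-\bar Y,\qquad Y_o'=-Y_o^2,\qquad
s_o'=(1-\sigma_i)\,s_o\,(Y_o-\bar Y).
$$
Hence $\bar Y'=-\bar Y^2-\sigma_iV$ and $V'=-(1+\sigma_i)W-4\bar YV$. It
follows that
$$
\psi''=\bar Y^2+\sigma_iV,\qquad
\psi'''=-2\bar Y^3-6\sigma_i\bar YV-\sigma_i(1+\sigma_i)W .
$$
The first bound follows from $\bar Y^2+V\le\nu^2$. For the second,
$|W|\le2\nu V$ gives
$|\psi'''|\le\nu\left(2\bar Y^2+(8+2\sigma_i)\sigma_iV\right)
\le10\sigma\nu\,\psi''$.
\end{proof}

Define
$$
\Phi_\mu(p)=25\sigma^2\left(\frac{\phi(p)}{\mu}-\sum_{j=1}^m\ln p_j\right).
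$$
The expression in parentheses has second derivative
$\phi''/\mu+\|d/p\|^2$, which is at least $\|d/p\|_\infty^2$. By
Claim~\ref{cl: derivatives}, its third derivative is at most $10\sigma$
times the $3/2$ power of its second derivative, in absolute value. Thus
$|\Phi_\mu'''|\le2(\Phi_\mu'')^{3/2}$. Also, $\Phi_\mu$ tends to infinity at
the boundary of the orthant. So $\Phi_\mu$ is a standard self-concordant
function.

Let $\|\cdot\|_p$ be the norm defined by $\nabla^2\Phi_\mu(p)$, and let
$\|\cdot\|_p^*$ be its dual. We use the following standard
facts~\cite[Section 4.1]{Nes04}. If $r=\|d\|_p<1$, then $p+d$ is in the
domain, and
$$
(1-r)^2\,\nabla^2\Phi_\mu(p)\preceq\nabla^2\Phi_\mu(p+d)\preceq
(1-r)^{-2}\,\nabla^2\Phi_\mu(p).
$$
Integrating these inequalities along the segment gives
\begin{equation}\label{eq: sc}
\left\|\nabla\Phi_\mu(p+d)-\nabla\Phi_\mu(p)-\nabla^2\Phi_\mu(p)\,d
\right\|_p^*\le\frac{r^2}{1-r}.
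\end{equation}

The signal $g$ is the gradient of $y\mapsto\Phi_\mu(p[y])/(25\sigma^2)$, and
$g(0)=-w$. Its Jacobian at $0$ is
$$
C=I+\frac1\mu\diag(p)\,\nabla^2\phi(p)\,\diag(p).
$$
By Claim~\ref{cl: derivatives}, $I\preceq C\preceq\Lambda I$. We measure
progress by the Newton decrement
$$
\lambda=\|\nabla\Phi_\mu(p)\|_p^*
=5\sigma\sqrt{\langle w\mid C^{-1}\mid w\rangle}.
$$

\begin{claim}\label{cl: epoch}
Suppose that $\lambda\le0.151$ after $\mu$ has been updated. Then all the
prices of the epoch are positive, and the decrement at the end of the epoch
is at most $\lambda/4+\delta/50$.
\end{claim}

\begin{proof}
We check the conditions of Lemma~\ref{lm: backward}. Clearly
$\|C\|,\|C^{-1}\|\le\kappa$, and
$\|w\|\le\lambda\sqrt\Lambda/(5\sigma)\le\kappa$. A deviation $y$ has local
norm at most $5\sigma\sqrt\Lambda\,\|y\|$, which is at most $\frac12$ if
$\|y\|\le1/\kappa$. In the coordinates $y$, the Euclidean norm is at most
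$5\sigma\sqrt\Lambda$ times the dual local norm. So~\eqref{eq: sc} gives
$$
\|g(y)-g(0)-Cy\|\le
\frac{5\sigma\sqrt\Lambda\cdot2\cdot25\sigma^2\Lambda\|y\|^2}{25\sigma^2}
=\kappa\|y\|^2 .
$$
The lemma applies. The trial deviations have norm at most $\eta R<1$, so the
trial prices are positive. The update $-f$ differs from the Newton step
$C^{-1}w$ by a vector whose local norm $\omega$ satisfies
$$
\omega\le5\sigma\sqrt\Lambda\cdot3R\sqrt{m\eta}\le R^2\sqrt\eta=R^{-2}
\le\delta/100 .
$$
The update therefore has local norm $r\le\lambda+\omega\le0.161$, and the
new prices are positive. By~\eqref{eq: sc}, the new gradient has norm at
most $\omega+r^2/(1-r)$ in $\|\cdot\|_p^*$. Passing to the dual norm at the
new point costs a factor of at most $1/(1-r)$. So the new decrement is at
most
$$
\frac{\omega}{1-r}+\frac{r}{(1-r)^2}\,(\lambda+\omega)\le
\frac\lambda4+2\omega .
$$
This proves the claim.
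\end{proof}

We can now bound the rate of convergence.

\begin{theorem}\label{thm: Fisher}
Consider a Fisher market with nested CES-Leontief utilities whose
elasticities are at most $\sigma$, and let $\delta\in(0,\frac12]$. After
$O(\sigma m^{3/2}\log(\sigma/\delta))$ rounds, the base prices in every
epoch satisfy
$$
-\delta^2<p_jz_j(p)<0\qquad\hbox{for all } j.
$$
In particular, no good is over-demanded, and the prices are a
$\delta$-approximate equilibrium. The constant in the bound is absolute.
\end{theorem}

\begin{proof}
We show by induction that $\lambda\le0.1$ between epochs. Initially,
$w_j=1+z_j(p)$ is the demand for good $j$. These demands are non-negative
and sum to $1/(50\sigma)$. So $\lambda\le5\sigma\|w\|\le0.1$.

Suppose that $\mu$ is divided by $1+\alpha'$, where $0\le\alpha'\le\alpha$.
Then $w$ becomes $(1+\alpha')w-\alpha'\one$. The matrix $C$ does not
decrease, and it is at least $I$. So the decrement becomes at most
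$$
(1+\alpha)\cdot0.1+5\sigma\alpha\sqrt m\le0.151 .
$$
By Claim~\ref{cl: epoch}, it is again at most $0.1$ at the end of the epoch.

After $O(\sigma\sqrt m\log(\sigma/\delta))$ epochs, $\mu=\delta^2/2$, and it
no longer changes. By Claim~\ref{cl: epoch}, after
$\lceil\log_4(1/\delta)\rceil$ more epochs we have $\lambda\le\delta$, and
this remains true. As $\Lambda\le3\sigma/\delta^2$, we then have
$\|w\|_\infty\le\delta\sqrt\Lambda/(5\sigma)<1$. By the definition of $w$,
this says that $-2\mu<p_jz_j(p)<0$ for every $j$.

Condition P1 is immediate. If $z_j<-\delta$, then $p_j<\delta$. Since
$\sum_jp_j(1+z_j)=1$ and $z<0$, we have $\|p\|_1\ge1$, which gives P2. Each
epoch takes $2m$ rounds.
\end{proof}

\section{Additional Results}\label{sec: additional}

The settling epochs use a shrinking amplitude, so they are not the iteration
of one smooth map. We show that no common smooth rule of bounded period
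could take their place in Theorem~\ref{thm: local}.

A {\em smooth rule} has a memory size $k$, a period $P$, and continuously
differentiable maps $\pi_t:\RR^k\to\RR$ and $G_t:\RR^k\times\RR\to\RR^k$,
for $t=1,\dots,P$. In round $t$ of a period, a seller in state $s$ posts the
log-price $\pi_t(s)$, observes her excess demand $z_j$, and moves to the
state $G_t(s,z_j)$. All sellers use the same rule. We require that the rule
can rest at any price near $1$. That is, there is a differentiable curve
$s(u)$, for real $u$ near $0$, such that a seller who starts a period in
state $s(u)$ and sees no excess demand posts the log-price $u$ throughout,
and ends the period in state $s(u)$. Ordinary t\^{a}tonnement is a smooth
rule, and so are its variants with momentum, extragradient steps, or
periodic step sizes.

Suppose that $x^*=0$ is an equilibrium, and linearize one period around the
rest state $s(0)$. Let $v$ be an eigenvector of $J(0)$ with eigenvalue
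$\lambda\in\CC$. Consider the perturbation in which the state of seller $j$
changes by $v_j\beta$, where $\beta\in\CC^k$. One period maps $\beta$ to
$M(\lambda)\beta$, where
$$
M(\lambda)=(D_P+\lambda\,a_Pc_P^T)\cdots(D_1+\lambda\,a_1c_1^T).
$$
Here $D_t=\partial G_t/\partial s$, $a_t=\partial G_t/\partial z$ and
$c_t=\nabla\pi_t$, all evaluated along the resting orbit. The eigenvector
$\one$ corresponds to rescaling the prices. For a regular equilibrium to be
{\em linearly stable}, $M(\lambda)$ must have spectral radius less than $1$
for every other eigenvalue $\lambda$.

\begin{theorem}\label{thm: smooth}
For every smooth rule, there is an exchange market with three goods and a
regular equilibrium that is not linearly stable.
\end{theorem}

\begin{proof}
Differentiating the rest condition at $u=0$ gives $M(0)s'(0)=s'(0)$. Also
$s'(0)\ne0$, because $\pi_1(s(u))=u$. So $M(0)^N$ does not tend to $0$ as
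$N\to\infty$.

Suppose that $M(\lambda)$ has spectral radius less than $1$ on the entire
unit circle. By compactness, $M(\lambda)^N\to0$ uniformly on the circle. But
the entries of $M(\lambda)^N$ are polynomials in $\lambda$, so $M(0)^N$ is
the average of $M(\lambda)^N$ over the circle. This is a contradiction.
Hence the spectral radius is at least $1$ for some $\lambda=e^{i\varphi}$.

Let $B$ be the real $3\times3$ matrix that maps $\one$ to $0$ and rotates
$\one^\perp$ by the angle $\varphi$. Put
$$
\hat z(x)=Bx-\frac{\langle p\mid Bx\rangle}{\|p\|_1}\,\one .
$$
This function is homogeneous and obeys Walras' law. Its Jacobian at $0$ is
$B$, because
$\langle p\mid Bx\rangle=\langle p-\one\mid Bx\rangle=O(\|x\|^2)$. Take a
convex combination of $\hat z$ and the Cobb-Douglas excess demand
$\|p\|_1/(3p_j)-1$. Let the weight of $\hat z$ be a smooth function of
$\Pi x$ that equals $1$ near $0$ and vanishes outside a small neighborhood
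of $0$. The result satisfies~\eqref{eq: axioms}. It has a regular
equilibrium at $0$, and $\lambda$ is an eigenvalue of its Jacobian there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABH59} K.~J. Arrow, H.~D. Block, and L.~Hurwicz.
On the stability of the competitive equilibrium, II.
{\em Econometrica}, 27:82--109, 1959.

\bibitem{ARY14} N.~Avigdor-Elgrabli, Y.~Rabani, and G.~Yadgar.
Convergence of t\^{a}tonnement in Fisher markets. arXiv:1401.6637, 2014.

\bibitem{CJ76} S.~Cabay and L.~W. Jackson.
A polynomial extrapolation method for finding limits and antilimits of
vector sequences. {\em SIAM J. Numer. Anal.}, 13:734--752, 1976.

\bibitem{CJS25} H.~Chen, C.~Jiang, and A.~M.-C. So.
Accelerated price adjustment for Fisher markets with exact recovery of
competitive equilibrium. arXiv:2510.07759, 2025.

\bibitem{CPY17} X.~Chen, D.~Paparas, and M.~Yannakakis.
The complexity of non-monotone markets. {\em J. ACM}, 64(3), 2017.

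\bibitem{CCD13} Y.~K. Cheung, R.~Cole, and N.~Devanur.
Tatonnement beyond gross substitutes? Gradient descent to the rescue.
In {\em Proc. STOC}, 2013.

\bibitem{CMY78} S.-N. Chow, J.~Mallet-Paret, and J.~A. Yorke.
Finding zeroes of maps: homotopy methods that are constructive with
probability one. {\em Math. Comp.}, 32:887--899, 1978.

\bibitem{CF08} R.~Cole and L.~Fleischer.
Fast-converging tatonnement algorithms for one-time and ongoing market
problems. In {\em Proc. STOC}, 2008.

\bibitem{CM76} J.~P. Corfmat and A.~S. Morse.
Decentralized control of linear multivariable systems.
{\em Automatica}, 12:479--495, 1976.

\bibitem{Deb70} G.~Debreu. Economies with a finite set of equilibria.
{\em Econometrica}, 38:387--392, 1970.

\bibitem{Deb74} G.~Debreu. Excess demand functions.
{\em J. Math. Econ.}, 1:15--21, 1974.

\bibitem{FY06} D.~P. Foster and H.~P. Young.
Regret testing: learning to play Nash equilibrium without knowing you have
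an opponent. {\em Theoretical Economics}, 1:341--367, 2006.

\bibitem{GL07} F.~Germano and G.~Lugosi.
Global Nash convergence of Foster and Young's regret testing.
{\em Games Econ. Behav.}, 60:135--154, 2007.

\bibitem{GCGG25} D.~Goktas, K.~Chura, A.~E. Guneri, and A.~Greenwald.
Tractable general equilibrium. arXiv:2502.11449, 2025.

\bibitem{GZG23} D.~Goktas, J.~Zhao, and A.~Greenwald.
T\^{a}tonnement in homothetic Fisher markets. In {\em Proc. EC}, 2023.

\bibitem{HM03} S.~Hart and A.~Mas-Colell.
Uncoupled dynamics do not lead to Nash equilibrium.
{\em Amer. Econ. Rev.}, 93:1830--1836, 2003.

\bibitem{Bourse26} Invisible hand theorem at Walras's Bourse.
Preprint, arXiv:2612.12276, 2026.

\bibitem{Kam90} K.~Kamiya. A globally stable price adjustment process.
{\em Econometrica}, 58:1481--1485, 1990.

\bibitem{LT87} G.~van der Laan and A.~J.~J. Talman.
A convergent price adjustment process.
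{\em Economics Letters}, 23:119--123, 1987.

\bibitem{NGK24} T.~Nan, Y.~Gao, and C.~Kroer.
On the convergence of t\^{a}tonnement for linear Fisher markets.
arXiv:2406.12526, 2024.

\bibitem{Nes04} Y.~Nesterov.
{\em Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem{NN94} Y.~Nesterov and A.~Nemirovskii.
{\em Interior-Point Polynomial Algorithms in Convex Programming}.
SIAM, 1994.

\bibitem{PY10} C.~H. Papadimitriou and M.~Yannakakis.
An impossibility theorem for price-adjustment mechanisms.
{\em Proc. Natl. Acad. Sci. USA}, 107:1854--1859, 2010.

\bibitem{Saa85} D.~G. Saari. Iterative price mechanisms.
{\em Econometrica}, 53:1117--1131, 1985.

\bibitem{SS78} D.~G. Saari and C.~P. Simon. Effective price mechanisms.
{\em Econometrica}, 46:1097--1125, 1978.

\bibitem{Sca60} H.~Scarf.
Some examples of global instability of the competitive equilibrium.
{\em Internat. Econ. Rev.}, 1:157--172, 1960.

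\bibitem{Sha55} D.~Shanks.
Non-linear transformations of divergent and slowly convergent sequences.
{\em J. Math. and Phys.}, 34:1--42, 1955.

\bibitem{Sma76} S.~Smale.
A convergent process of price adjustment and global Newton methods.
{\em J. Math. Econ.}, 3:107--120, 1976.

\bibitem{SH07} S.~Sundaram and C.~N. Hadjicostis.
Finite-time distributed consensus in graphs with time-invariant topologies.
In {\em Proc. American Control Conference}, 2007.

\bibitem{TS23} S.~A. Toonsi and J.~S. Shamma.
Higher-order uncoupled dynamics do not lead to Nash equilibrium---except
when they do. In {\em Proc. NeurIPS}, 2023.

\bibitem{Wal74} L.~Walras.
{\em \'El\'ements d'\'economie politique pure}. Corbaz, 1874.

\bibitem{WL26} I.~Werning and G.~Lorenzoni.
T\^{a}tonnement and price setting in general equilibrium.
arXiv:2608.05355, 2026.

\bibitem{Wie86} D.~H. Wiedemann.
Solving sparse linear equations over finite fields.
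{\em IEEE Trans. Inform. Theory}, 32:54--62, 1986.

\bibitem{ZHJY25} C.~Zhang, C.~He, B.~Jiang, and Y.~Ye.
The second-order t\^{a}tonnement: decentralized interior-point methods for
market equilibrium. arXiv preprint, 2025.

\end{thebibliography}

\newpage
\appendix

\section*{Appendix: Proofs}

\begin{proofof}{Lemma~\ref{lm: backward}}
Note that $R\ge16^m\ge2(m+1)$.

We first bound the error in the data. If $\|y^k\|\le R$, then
$\|\eta y^k\|\le1/\kappa$, and~\eqref{eq: probe} gives
$$
\|y^{k+1}-Cy^k\|\le\kappa\eta\|y^k\|^2\le\|y^k\| .
$$
Hence $\|y^{k+1}\|\le2\kappa\|y^k\|$. By induction,
$\|y^k\|\le\kappa(2\kappa)^k\le R$ for all $k<2m$. Each step thus adds an
error of at most $\kappa\eta R^2$, and each later step multiplies it by at
most $\kappa$. So for all $k<2m$,
\begin{equation}\label{eq: data}
\|y^k-C^kw\|\le\kappa\eta R^2\,(1+\kappa+\cdots+\kappa^{k-1})\le\eta R^3 .
\end{equation}

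Next we exhibit one good fit. Identify a vector $q$ with the polynomial
$q(\lambda)=\sum_lq_l\lambda^l$, and let
$q^*(\lambda)=\det(I-\lambda C^{-1})$. Then $q^*_0=1$, and $q^*(C)=0$ by the
Cayley-Hamilton theorem. The eigenvalues of $C^{-1}$ have modulus at most
$\kappa$, so
$$
\|q^*\|_1\le(1+\kappa)^m\le\sqrt R .
$$
By~\eqref{eq: data}, the value of~\eqref{eq: fit} at $q^*$ is at most
$m\eta^2R^7+\eta R\le2\eta R$.

Let $q$ be the backward fit of seller $j$. It need not be close to $q^*$,
but its value is also at most $2\eta R$. Therefore
$$
\|q\|_1\le\sqrt{2R(m+1)}\le R,\qquad
\left|\sum_{l=0}^mq_l\,y_j^{k+l}\right|\le\sqrt{2\eta R}
\quad\hbox{for }0\le k<m .
$$
Using~\eqref{eq: data} again, for $0\le k<m$,
$$
\left|\left(C^kq(C)\,w\right)_j\right|\le\sqrt{2\eta R}+\eta R^4
\le2\sqrt{\eta R}.
$$
The identity $q^*(C)=0$ gives $C^{-1}=-\sum_{l=1}^mq^*_lC^{l-1}$. So
$$
\left|\left(C^{-1}q(C)\,w\right)_j\right|\le\|q^*\|_1\cdot2\sqrt{\eta R}
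\le2R\sqrt\eta .
$$
Finally, $q_0=1$ implies that
$$
\left(C^{-1}q(C)\,w\right)_j=(C^{-1}w)_j+\sum_{l=1}^mq_l\,(C^{l-1}w)_j .
$$
By~\eqref{eq: data}, the last sum differs from $f_j$ by at most
$\eta R^4\le R\sqrt\eta$. We conclude that
$|f_j+(C^{-1}w)_j|\le3R\sqrt\eta$.
\end{proofof}

\end{document}
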